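\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bi}{\mathbf i}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Characteristic Cycles and 321-Avoiding Permutations]{Irreducible Characteristic Cycles for Schubert Varieties of 321-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_w$ be a Schubert variety in the variety of complete flags in $\C^n$. Kazhdan and Lusztig conjectured that the intersection cohomology complex of $X_w$ has irreducible characteristic cycle, and Kashiwara and Saito found a counterexample. We determine, for all $n$, which $321$-avoiding permutations satisfy the conjecture: they are the ones avoiding the four hexagon patterns of Billey and Warrington. In particular, the characteristic cycle of $X_w$ is irreducible whenever a Bott--Samelson resolution of $X_w$ is small. The fibers of these resolutions can be singular. Our proof shows that the covectors annihilating the image of the derivative of the resolution form an irreducible variety. As an application, we obtain positive formulas for the local Euler obstructions and Chern--Mather classes of these Schubert varieties.
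\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the variety of complete flags in $\C^n$. For $w\in S_n$, let $X_w\subset X$ be the corresponding Schubert variety, and let $\IC_w$ be its intersection cohomology complex with rational coefficients. The characteristic cycle $\CC(\IC_w)$ is a nonnegative combination of conormal varieties of Schubert varieties, in which the conormal variety of $X_w$ has coefficient one. It is called irreducible if it has no other term. Kazhdan and Lusztig \cite{KL80} conjectured that it is always irreducible. Kashiwara and Saito \cite{KSa} disproved this for $n=8$, leaving the problem of deciding for which $w$ the conjecture is true. In this paper we solve that problem for the $321$-avoiding permutations, which are the fully commutative elements of $S_n$.

\begin{theorem}\label{t:main}
Let $w\in S_n$ be $321$-avoiding. Then $\CC(\IC_w)$ is irreducible if and only if $w$ avoids the patterns
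\begin{equation}\label{e:patterns}
46718235,\qquad 46781235,\qquad 56718234,\qquad 56781234.
\end{equation}
\end{theorem}

Permutations avoiding $321$ and the patterns \eqref{e:patterns} are called $321$-hexagon-avoiding. Billey and Warrington \cite[Theorem 1]{BW} proved that they are exactly the permutations whose Bott--Samelson resolutions are small. Thus a small Bott--Samelson resolution in type $A$ forces the characteristic cycle to be irreducible.

Our main application is to local Euler obstructions and Chern--Mather classes. If $w$ is $321$-hexagon-avoiding, the local Euler obstruction of $X_w$ along the cell indexed by $x$ is the number of subwords with product $x$ in a reduced word for $w$. It follows that the Chern--Mather class of $X_w$ has positive Schubert coefficients (Corollary \ref{c:mather}).

Irreducibility was previously known for Schubert varieties in Grassmannians, by Bressler, Finkelberg and Lunts \cite{BFL}, and in the other simply laced cominuscule spaces, by Boe and Fu \cite{BF} and Mihalcea and Singh \cite{MS}. In the complete flag variety, Singh \cite{Si} proved it for $3412$-avoiding permutations. That family contains none of the singular varieties in Theorem \ref{t:main}, since $X_w$ is smooth if $w$ avoids both $321$ and $3412$. In the other direction, Braden found $2$-torsion for the hexagon permutations (see the appendix to \cite{Wi}). Using this and a computer calculation, Vilonen and Williamson \cite{VW} showed that $38$ elements of $S_8$, including the four in \eqref{e:patterns}, have reducible characteristic cycle. We include a direct proof for those four. The main new assertion of Theorem \ref{t:main} is that they are the only obstructions among $321$-avoiding permutations. We do not treat permutations containing $321$.

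As in \cite{BFL} and \cite[Theorem 2.2]{GJL}, we bound the singular support of a direct image by the covectors which annihilate the image of the derivative, and then count dimensions. The criterion of \cite{GJL} requires smooth fibers, which small Bott--Samelson resolutions need not have (see Section \ref{ss:34512}). We therefore study all of these covectors together. They form a variety $M$, which we prove is irreducible by building the skew diagram of $w$ one row or column at a time. Columns with three cells are the delicate case, and for them the induction carries an additional codimension estimate.

The paper is organized as follows. Section \ref{s:BS} defines $M$ and relates it to the characteristic cycle. Section \ref{s:shapes} contains the combinatorics of skew diagrams. Section \ref{s:fibers} describes how $M$ changes when a column is added. Sections \ref{s:irreducible} and \ref{s:reducible} prove the two implications of Theorem \ref{t:main}. Section \ref{s:mather} gives the application to Chern--Mather classes, and Section \ref{s:examples} contains examples.

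\section{Bott--Samelson resolutions and characteristic cycles}\label{s:BS}

In this section we give a sufficient condition for $\CC(\IC_w)$ to be irreducible (Proposition \ref{p:criterion}). Our references for singular supports and characteristic cycles are \cite{KSc} and \cite{Di}.

\subsection{Definitions and notation}
Let $G=GL(n)$ and $N=\dim X=n(n-1)/2$. Let $E$ be the flag defined by the standard basis $\epsilon_1,\dots,\epsilon_n$, and let $B$ be its stabilizer. The Schubert cell $C_w$ is the $B$-orbit of $wE$, and $X_w$ is its closure. We write $s_i$ for the transposition $(i,i+1)$.

For a flag $F$, the \emph{$i$-line} through $F$ is the projective line of flags which agree with $F$ in all dimensions other than $i$. Set
\[
\fn(F)=\{e\in \operatorname{End}(\C^n)\mid eF_j\subseteq F_{j-1}\text{ for all }j\},\qquad
\fn_i(F)=\{e\in\fn(F)\mid eF_{i+1}\subseteq F_{i-1}\}.
\]
Then $\fn_i(F)$ is a hyperplane in $\fn(F)$, and it depends only on the $i$-line through $F$. The trace form identifies $T_F^*X$ with $\fn(F)$. The conormal bundle of $C_w$ is
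\[
\Lambda_w^\circ=\{(F,e)\mid F\in C_w,\ e\in\fn(E)\cap\fn(F)\}.
\]
It is irreducible of dimension $N$, and we denote its closure by $\Lambda_w$. For $F=wE$, the hyperplane $\fn_i(F)$ is defined by the vanishing of the matrix entry in position $(w(i),w(i+1))$. Hence
\begin{equation}\label{e:descent}
e\in\fn_i(F)\text{ for all }(F,e)\in\Lambda_w^\circ\quad\Longleftrightarrow\quad ws_i<w.
\end{equation}

The singular support $SS(\IC_w)$ is the union of the $\Lambda_x$ occurring in $\CC(\IC_w)$. By the local index formula, $\CC(\IC_w)$ is irreducible if and only if the stalk Euler characteristic of $\IC_w[-\ell(w)]$ is the local Euler obstruction of $X_w$. This property is intrinsic to the variety, passes to open subsets, and is unaffected by taking the product with an affine space. Exchanging the factors of $G\times^BX\cong X\times X$ shows that
\begin{equation}\label{e:inverse}
\Lambda_x\subseteq SS(\IC_w)\quad\Longleftrightarrow\quad\Lambda_{x^{-1}}\subseteq SS(\IC_{w^{-1}}).
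\end{equation}

\subsection{The variety $M$}
Let $\bi=(i_1,\dots,i_k)$ be a word in the letters $1,\dots,n-1$. The Bott--Samelson variety $Z(\bi)$ consists of the sequences of flags $(F^0,\dots,F^k)$ such that $F^0=E$ and each $F^j$ lies on the $i_j$-line through $F^{j-1}$. We write $F$ for the last flag $F^k$, and $\pi:Z(\bi)\to X$ for the map which records it. If $\bi$ is a reduced word for $w$, then $\pi$ is a resolution of $X_w$ which is an isomorphism over $C_w$.

\begin{definition}
Let $M(\bi)\subseteq Z(\bi)\times\fn(E)$ be the closed set of points $(F^0,\dots,F^k,e)$ such that $e\in\fn_{i_j}(F^j)$ for $1\le j\le k$.
\end{definition}

At such a point, $e\in\fn(F^j)$ for every $j$. If a letter $i$ is appended to $\bi$, the new variety is a $\PP^1$-bundle over the locus $\{e\in\fn_i(F)\}$ in $M(\bi)$. This locus is locally defined by one equation. Since $M(\emptyset)=\fn(E)$, induction shows that
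\begin{equation}\label{e:lower}
\text{every irreducible component of $M(\bi)$ has dimension at least $N$.}
\end{equation}

\begin{proposition}\label{p:criterion}
Let $\bi$ be a reduced word for $w$.
\begin{enumerate}
\item $M(\bi)$ is the set of pairs $(z,e)$ such that $z\in Z(\bi)$ and $e\in T^*_{\pi(z)}X$ annihilates the image of $d\pi_z$. In particular, its open subset over $C_w$ is isomorphic to $\Lambda_w^\circ$.
\item If $M(\bi)$ is irreducible, then it has dimension $N$, we have $R\pi_*\Q[k]\cong\IC_w$, and $\CC(\IC_w)$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The variety $Z(\bi)$ is a quotient of the product $P_{i_1}\times\dots\times P_{i_k}$ of minimal parabolic subgroups, and $\pi$ is induced by multiplication. Let $\mathfrak p_j$ be the Lie algebra of the stabilizer of the $i_j$-line through $F^j$. Differentiating in each factor, we see that the image of $d\pi_z$ is the image of $\sum_j\mathfrak p_j$ in $T_FX$. The annihilator of $\mathfrak p_j$ under the trace form is $\fn_{i_j}(F^j)$. This proves (1).

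(2) By (1) and \cite[Proposition 5.4.4]{KSc}, $SS(R\pi_*\Q)$ is contained in the image of $M(\bi)$ in $T^*X$. If $M(\bi)$ is irreducible, then $\Lambda_w^\circ$ is dense in it, so this image lies in $\Lambda_w$. By the decomposition theorem, $R\pi_*\Q[k]$ is the sum of $\IC_w$ and of shifts of complexes $\IC_x$ with $x<w$. Since $\Lambda_x\subseteq SS(\IC_x)$, no such $x$ occurs, and $SS(\IC_w)=\Lambda_w$.
\end{proof}

\begin{remark}\label{r:symmetry}
We will use three elementary properties of $M(\bi)$.

(a) Exchanging two consecutive letters which differ by at least two changes $M(\bi)$ by an isomorphism preserving $F$ and $e$.

(b) If all letters are at most $n-2$, then $M(\bi)$ is the product of $\C^{n-1}$ and the variety defined by the same word for $GL(n-1)$. Thus its irreducibility does not depend on $n$.

(c) Let $\bi^*$ be the reverse of $\bi$. Allowing $F^0$ to vary gives $G\times^BM(\bi)$, and reversing the sequence of flags identifies this with $G\times^BM(\bi^*)$. Hence $M(\bi)$ is irreducible if and only if $M(\bi^*)$ is. Moreover, the locus in $M(\bi)$ defined by a $G$-invariant condition on $(E,F,e)$ has the same dimension as the locus in $M(\bi^*)$ defined by that condition with $E$ and $F$ exchanged.
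\end{remark}

\section{Permutations avoiding $321$}\label{s:shapes}

This section recalls the description of $321$-avoiding permutations by skew diagrams. It then describes a diagram without hexagons near its northeast corner.

Order $\mathbb Z^2$ componentwise. We regard $(r,c)$ as a cell in row $r$ and column $c$, with rows numbered from the top, and we call $c-r$ its \emph{letter}. A \emph{shape} is a finite set $D$ of cells with positive letters which is convex: if $a\le b\le a'$ and $a,a'\in D$, then $b\in D$. A \emph{word} of $D$ is the sequence of letters obtained from a linear extension of $D$.

The words of $D$ are exactly the reduced words of a $321$-avoiding permutation $w_D$, and every $321$-avoiding permutation arises in this way (see \cite[Section 2]{BJS} and \cite[Section 3]{BW}). Any two words of $D$ are related by the exchanges in Remark \ref{r:symmetry}(a), so they define the same variety, which we denote by $M(D)$.

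A \emph{hexagon} is a translate of $\{1,2,3,4\}^2\smallsetminus\{(1,1),(4,4)\}$. Equivalently, it is the union of two $3\times3$ squares, one obtained from the other by moving one step down and one step left. By \cite[Section 3]{BW}, $w_D$ avoids the patterns \eqref{e:patterns} if and only if $D$ contains no hexagon.

Suppose $D$ is nonempty. By convexity, its top row and its last column meet in a cell of $D$, which we call the \emph{corner}. This is the only cell with the largest letter. Let $m=m(D)$ be the length of the top row, let $h=h(D)$ be the length of the last column, and let $n=n(D)$ be one more than the letter of the corner. Unless otherwise stated, $M(D)$ is formed using $GL(n(D))$.

By convexity, $D$ contains the $h\times m$ rectangle spanned by its top row and last column. Some word of $D$ begins with the top row $(n-m,\dots,n-1)$, and some word ends with the last column $(n-1,\dots,n-h)$. Therefore
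\begin{equation}\label{e:corner}
w_D(n)=n-m,\qquad w_D(n-h)=n.
\end{equation}
Let $D'$ be obtained from $D$ by deleting the last column. The entries of $w_D$ to the right of the entry $n$ are $w_{D'}(n-h),\dots,w_{D'}(n-1)$. They increase because $w_D$ avoids $321$, so
\begin{equation}\label{e:ascent}
w_{D'}s_i>w_{D'}\qquad\text{for } n-h\le i\le n-2.
\end{equation}

Let $D^*$ be the image of $D$ under $(r,c)\mapsto(-c,-r)$. This reflection preserves letters, reverses words, takes hexagons to hexagons, and exchanges $m$ and $h$.

\begin{lemma}\label{l:structure}
Let $D$ be a shape without hexagons such that $3\le h(D)\le m(D)=m$. Then each of the last $m-2$ columns of $D$ has exactly three cells. Let $D_0$ be obtained by deleting these columns, and let $D_1$ be obtained from $D_0$ by deleting its top row. Then
\[
m(D_0)=2,\qquad h(D_0)\ge3,\qquad \min\{m(D_1),h(D_1)\}=2.
\]
\end{lemma}

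\begin{proof}
Since $D$ contains no $4\times4$ square, $h(D)=3$. Renumber the rows and columns so that the top row is $(1,1),\dots,(1,m)$. Then $D$ contains $[1,3]\times[1,m]$.

If one of the columns $3,\dots,m$ had a fourth cell, convexity would give $(4,3)\in D$. For $m=3$ this contradicts $h(D)=3$. For $m\ge4$ it implies that $D$ contains $[1,4]^2\smallsetminus\{(4,4)\}$, and hence a hexagon. This proves the first assertion.

It is clear that $m(D_0)=2$, that $h(D_0)\ge3$, and that $m(D_1)$ and $h(D_1)$ are at least two. If both were at least three, then $(2,0)$ and $(4,2)$ would lie in $D$. The squares $[2,4]\times[0,2]$ and $[1,3]\times[1,3]$ would then form a hexagon in $D$.
\end{proof}

\section{Fibers of the column maps}\label{s:fibers}

In this section we compare the varieties attached to a shape before and after its last column is deleted. The results (Lemmas \ref{l:short}, \ref{l:three} and \ref{l:start}) are the steps of the induction in Section \ref{s:irreducible}.

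\subsection{The map $\rho$}
Let $D$ be a nonempty shape, with $n=n(D)$ and $h=h(D)$. Let $D'$ be obtained by deleting the last column. Write $M=M(D)$, and let $M'$ be the variety $M(D')$ formed using $GL(n-1)$. If $M'$ is irreducible, its dimension is $N'=N-(n-1)$.

The letters of $D'$ are at most $n-2$, so the corresponding steps do not move $E_{n-1}$. Forgetting the last $h$ flags and restricting $e$ to $E_{n-1}$ therefore defines a map
\[
\rho:M\to M'.
\]
Fix a point of $M'$, and regard its last flag $F$ as a flag in $\C^n$ with $F_{n-1}=E_{n-1}$. A point of the fiber of $\rho$ consists of a vector $v=e\epsilon_n$ and subspaces $F'_{n-h},\dots,F'_{n-1}$, indexed by dimension, such that
\begin{equation}\label{e:fiber}
F_{i-1}\subset F'_i\subset F'_{i+1},\qquad eF'_{i+1}\subseteq F_{i-1}\qquad(n-h\le i\le n-1).
\end{equation}
Here $F'_n=\C^n$. For $i=n-1$, the condition on $e$ says that $v\in F_{n-2}$.

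Choose a basis $f_1,\dots,f_n$ adapted to $F$, with $f_n=\epsilon_n$, and write
\[
F'_{n-1}=F_{n-2}+\langle\lambda f_{n-1}+\mu f_n\rangle,\qquad[\lambda:\mu]\in\PP^1.
\]
If $h\ge2$, let $\beta$ and $\eta$ be the coefficients of $f_{n-2}$ in $ef_{n-1}$ and in $v$, respectively. The condition on $e$ for $i=n-2$ is then
\begin{equation}\label{e:hyper}
\lambda\beta+\mu\eta=0.
\end{equation}

\subsection{Columns with at most two cells}

\begin{lemma}\label{l:short}
Suppose that $h\le2$ and that $M'$ is irreducible. Then $M$ is irreducible. If $h=2$, every irreducible component of every fiber of $\rho$ has dimension $n-1$, and the values of $v$ on it include all of $F_{n-3}$.
\end{lemma}

\begin{proof}
If $h=1$, then $M$ is a $\PP^1$-bundle over a vector bundle over $M'$.

Suppose $h=2$. The choice of $F'_{n-2}$ makes each fiber of $\rho$ a $\PP^1$-bundle over the hypersurface in $F_{n-2}\times\PP^1$ defined by \eqref{e:hyper}. If $\beta\ne0$, this hypersurface projects isomorphically onto $F_{n-2}$. If $\beta=0$, it is the union of $F_{n-2}\times\{[1:0]\}$ and $F_{n-3}\times\PP^1$. This proves the assertion about fibers.

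The condition $\beta\neq0$ says that $e\notin\fn_{n-2}(F)$. By \eqref{e:descent} and \eqref{e:ascent}, it defines a nonempty open subset of $M'$. The inverse image of this subset is a $\PP^1$-bundle over a vector bundle, so it is irreducible. The rest of $M$ has dimension at most $(N'-1)+(n-1)=N-1$. By \eqref{e:lower}, $M$ is irreducible.
\end{proof}

\subsection{Columns with three cells}
When $h=3$, the dimension of the fibers of $\rho$ can jump. To control this, for any shape $D$ with $n=n(D)\ge3$ we define
\[
K(D)=\{e\,\C^n\subseteq F_{n-3}\}\subseteq M(D),
\]
where $F$ is the last flag of a point of $M(D)$.

\begin{lemma}\label{l:three}
Suppose that $h(D)=3$ and $m(D)\ge2$, so that $n(D')=n-1$. If $M'$ is irreducible and $\dim K(D')\le N'-2$, then $M$ is irreducible and $\dim K(D)\le N-2$.
\end{lemma}

\begin{proof}
Fix a point of $M'$. Modulo $F_{n-4}$, write
\[
ef_{n-2}=\alpha f_{n-3},\qquad ef_{n-1}=\beta f_{n-2}+\gamma f_{n-3},\qquad v=\eta f_{n-2}+\xi f_{n-3}.
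\]
The locus $K(D')$ is given by $\alpha=\beta=\gamma=0$. By \eqref{e:descent} and \eqref{e:ascent}, the open subset $R\subseteq M'$ where $\alpha\beta\neq0$ is nonempty.

The fiber of $\rho$ is $F_{n-4}\times Y$, where $Y$ parametrizes $(\xi,\eta,F'_{n-1},F'_{n-2},F'_{n-3})$. We describe $Y$ in three steps. First, $(\xi,\eta,[\lambda:\mu])$ lies on the surface $\Sigma\subset\C^2\times\PP^1$ defined by \eqref{e:hyper}. Next, $F'_{n-2}/F_{n-3}$ is a line in the kernel of the map
\[
\psi:F'_{n-1}/F_{n-3}\to F_{n-3}/F_{n-4}
\]
induced by $e$, whose matrix is $(\alpha,\ \lambda\gamma+\mu\xi)$. There is one such line if $\psi\ne0$, and a $\PP^1$ of them if $\psi=0$. Finally, $F'_{n-3}$ varies freely in a $\PP^1$.

It follows that $\dim Y\le4$, and that $\dim Y\le3$ unless $\psi$ vanishes on a component of $\Sigma$. Since \eqref{e:hyper} does not involve $\xi$, the map $\psi$ cannot vanish on a component where $\mu$ is generically nonzero. The only other possible component is $\{\mu=0\}$, which occurs when $\beta=0$, and $\psi$ vanishes there only if $\alpha=\gamma=0$. Thus $\dim Y\le3$ outside $K(D')$.

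Over $R$, the subspaces $F'_{n-1}$ and $F'_{n-2}$ are determined by $v$. Hence $\rho^{-1}(R)$ is a $\PP^1$-bundle over a vector bundle, and is irreducible. Its complement has dimension at most
\[
(n-4)+\max\{(N'-1)+3,\ (N'-2)+4\}=N-1.
\]
By \eqref{e:lower}, $M$ is irreducible.

We now estimate $K(D)$. It meets the fiber of $\rho$ in $F_{n-4}\times Y_0$, where $Y_0\subseteq Y$ is defined by $e\,\C^n\subseteq F'_{n-3}$. Let $\bar e$ be the endomorphism of $\C^n/F_{n-4}$ induced by $e$. On $Y_0$ it has rank at most one.

We claim that if $(\xi,\eta)$ is fixed and $\bar e\ne0$, then the corresponding subset of $Y_0$ has dimension at most one. Indeed, $F'_{n-3}/F_{n-4}$ must be the image of $\bar e$. The pairs $(F'_{n-2},F'_{n-1})$ with $F_{n-2}\subset F'_{n-1}$ and $F_{n-3}\subset F'_{n-2}\subset F'_{n-1}$ form an irreducible surface. The subspaces $F'_{n-2}$ occurring in these pairs span $\C^n$. The condition $eF'_{n-2}\subseteq F_{n-4}$ therefore defines a proper closed subset of the surface, proving the claim.

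There are three cases. Over $R$, the rank of $\bar e$ is at least two, so $Y_0$ is empty. Over a point outside $R\cup K(D')$, the image of $\bar e$ must equal the image of its nonzero restriction to $F_{n-1}/F_{n-4}$. This confines $(\xi,\eta)$ to a line, so $\dim Y_0\le2$ by the claim. Over $K(D')$, the part of $Y_0$ with $(\xi,\eta)\ne0$ has dimension at most three by the claim. The part with $(\xi,\eta)=0$ is a tower of three $\PP^1$-bundles. Therefore
\[
\dim K(D)\le(n-4)+\max\{(N'-1)+2,\ (N'-2)+3\}=N-2.\qedhere
\]
\end{proof}

\subsection{The initial codimension estimate}
Lemma \ref{l:three} propagates the estimate on $K(D)$ along a sequence of columns with three cells. The next two lemmas establish it at the start of such a sequence.

\begin{lemma}\label{l:Q}
Let $D$ be a shape with $\min\{m(D),h(D)\}=2$, let $n=n(D)$, and suppose that $M(D)$ is irreducible. Then the locus $Q(D)=\{F_{n-2}=E_{n-2}\}$ has codimension at least two in $M(D)$.
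\end{lemma}

\begin{proof}
The condition is symmetric in $E$ and $F$, so by Remark \ref{r:symmetry}(c) we may assume $h(D)=2$. Choose a word of $D$ ending in $n-2$. This exhibits $M(D)$ as a $\PP^1$-bundle over an irreducible base, along whose fibers only $F_{n-2}$ varies. Each fiber meets $Q(D)$ in at most one point.

Suppose $Q(D)$ has codimension at most one. Its image in the base is then closed and of full dimension, so $Q(D)$ meets every fiber. Hence $E_{n-2}\subset F_{n-1}$ at every point of $M(D)$. Taking $F=w_DE$ gives $w_D(n)\ge n-1$. This contradicts \eqref{e:corner}, since $m(D)\ge2$.
\end{proof}

\begin{lemma}\label{l:start}
Let $D_0$ be a shape with $m(D_0)=2$ and $h(D_0)\ge3$, and let $D_1$ be obtained by deleting its top row. Suppose that $\min\{m(D_1),h(D_1)\}=2$ and that $M(D_1)$ is irreducible. Then $M(D_0)$ is irreducible, and $K(D_0)$ has codimension at least two in it.
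\end{lemma}

\begin{proof}
Let $n=n(D_0)$, so that $n(D_1)=n-1$. Apply Lemma \ref{l:short} to $D=D_0^*$, for which $h=2$ and $D'=D_1^*$. Together with Remark \ref{r:symmetry}(c), it shows that $M(D_0)$ is irreducible. By the same remark, $K(D_0)$ has the same dimension as
\[
K^*=\{e\,\C^n\subseteq E_{n-3}\}\subseteq M(D_0^*).
\]

The image $\rho(K^*)$ lies in the locus $A=\{eE_{n-1}\subseteq E_{n-3}\}$ of $M(D_1^*)$. Under reversal, $A$ corresponds to the locus $\{e\in\fn_{n-2}(F)\}$ of $M(D_1)$. The letter $n-2$ occurs in $D_1$ only at the corner, and there is a cell below the corner. Thus no word of $D_1$ ends in $n-2$, and $w_{D_1}s_{n-2}>w_{D_1}$. By \eqref{e:descent}, $\dim A\le N'-1$.

By Lemma \ref{l:Q}, the locus $Q(D_1^*)=\{F_{n-3}=E_{n-3}\}$ has dimension at most $N'-2$. Over a point outside it, Lemma \ref{l:short} shows that every component of the fiber of $\rho$ contains a point with $v\notin E_{n-3}$. Hence $K^*$ meets such a fiber in dimension at most $n-2$. We conclude that
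\[
\dim K^*\le\max\{(N'-1)+(n-2),\ (N'-2)+(n-1)\}=N-2.\qedhere
\]
\end{proof}

\section{Irreducible characteristic cycles}\label{s:irreducible}

We can now prove that avoiding the patterns \eqref{e:patterns} is sufficient in Theorem \ref{t:main}.

\begin{theorem}\label{t:irreducible}
If the shape $D$ contains no hexagon, then $M(D)$ is irreducible. Consequently, for $w=w_D$, we have $R\pi_*\Q[\ell(w)]\cong\IC_w$, and $\CC(\IC_w)$ is irreducible.
\end{theorem}

\begin{proof}
We use induction on the number of cells. The empty shape gives a vector space. If $D$ is nonempty, Remark \ref{r:symmetry}(c) allows us to replace $D$ by $D^*$, so we may assume $h(D)\le m(D)$. If $h(D)\le2$, then $M(D)$ is irreducible by the inductive hypothesis and Lemma \ref{l:short}.

Suppose $h(D)\ge3$, and let $D_0$ and $D_1$ be as in Lemma \ref{l:structure}. By induction, $M(D_1)$ is irreducible. By Lemma \ref{l:start}, $M(D_0)$ is irreducible and $K(D_0)$ has codimension at least two. The shape $D$ is obtained from $D_0$ by successively adding columns with three cells, each of which extends the top row. By Lemma \ref{l:three}, both properties persist at each step. Hence $M(D)$ is irreducible.

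The remaining assertions follow from Proposition \ref{p:criterion}.
\end{proof}

\section{Reducible characteristic cycles}\label{s:reducible}

This section proves the converse of Theorem \ref{t:irreducible}. We first treat the four permutations \eqref{e:patterns}, for which the result is due to Braden, Vilonen and Williamson (see \cite{Wi} and \cite{VW}). We then reduce the general case to them.

We recall some facts about the Kazhdan--Lusztig basis $\{b_w\}$ of the Hecke algebra \cite{KL79}. If $s$ is a simple reflection and $ys>y$, then
\begin{equation}\label{e:KL}
b_yb_s=b_{ys}+\sum_{z<y,\ zs<z}\mu(z,y)\,b_z .
\end{equation}
The $\mu(z,y)$ are nonnegative integers, equal to one if $\ell(z)=\ell(y)-1$. If $z<y$, $\mu(z,y)\ne0$, and $t$ is a simple reflection with $yt<y$, then either $zt<z$ or $z=yt$. The expansion of $b_{s_{i_1}}\cdots b_{s_{i_k}}$ in this basis gives the decomposition of $R\pi_*\Q[k]$. Similarly, the expansion of $b_yb_{s_j}$ gives the decomposition of $p_j^*Rp_{j*}\IC_y[1]$, where $p_j$ is the projection of $X$ whose fibers are the $j$-lines.

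\subsection{The hexagon}
Let $n=8$, $u=46718235$ and $x=14327658$. The shape of $u$ is a hexagon, with word
\[
\bi=(3,2,1,\ 5,4,3,2,\ 6,5,4,3,\ 7,6,5).
\]
Let $F=xE$. Then $F_i=E_i$ for $i=1,4,7$. At a point of $\pi^{-1}(F)$, the flags reached after $3$, $7$ and $11$ steps have the form
\begin{gather*}
(E_1,U_2,U_3,E_4,E_5,E_6,E_7),\qquad (E_1,F_2,V_3,V_4,V_5,E_6,E_7),\\
(E_1,F_2,F_3,E_4,W_5,W_6,E_7).
\end{gather*}
This identifies $\pi^{-1}(F)$ with the variety of configurations satisfying
\begin{equation}\label{e:config}
\begin{gathered}
E_2\subset U_3\subset E_4,\quad F_2\subset V_3\subset E_4,\quad E_4\subset V_5\subset E_6,\quad E_4\subset W_5\subset F_6,\\
E_1\subset U_2\subseteq U_3\cap V_3,\quad U_3+V_3\subseteq V_4\subseteq V_5\cap W_5,\quad V_5+W_5\subseteq W_6\subset E_7.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:decomp}
We have $R\pi_*\Q[14]\cong\IC_u\oplus\IC_x^{\oplus d}$ for some $d\le1$.
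\end{lemma}

\begin{proof}
The shapes of $us_3=46178235$ and $us_5=46712835$ have $13$ cells, so Theorem \ref{t:irreducible} applies to them. Hence the product of the $b_{s_i}$ along $\bi$ equals both $b_{us_3}b_{s_3}$ and $b_{us_5}b_{s_5}$. By \eqref{e:KL}, its coefficients are nonnegative integers.

Suppose $b_z$ occurs in the product and $z\ne u$. Then $z$ has descents at $3$ and $5$, and $z<us_3$ and $z<us_5$. Now $us_3$ has a descent at $2$, and $us_3s_2=41678235$ has no descent at $3$. Hence $z$ has a descent at $2$. Similarly, $us_5$ has a descent at $6$, and $us_5s_6=46712385$ has no descent at $5$. Hence $z$ has a descent at $6$. Thus
\[
z(2)>z(3)>z(4),\qquad z(5)>z(6)>z(7).
\]
Since $u=u^{-1}$, the element $b_{z^{-1}}$ also occurs. Therefore $7,6,5$ appear in $z$ in this order.

The relation $z<us_3$ implies that $1\in\{z(1),z(2),z(3)\}$ and $z(2)\le6$. It follows that $z(1)=1$ and $z(2)\le4$, so $z$ begins with $1432$. The relation $z<us_5$ implies $z(5)\le7$. Hence $z=x$.

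Since $\ell(x)=6$, the multiplicity $d$ is at most $\dim H^8(\pi^{-1}(F))$. In \eqref{e:config}, the locus where $U_3\ne V_3$ and $V_5\ne W_5$ is isomorphic to an open subset of $(\PP^1)^4$. Each of the equalities $U_3=V_3$ and $V_5=W_5$ determines both subspaces involved, and the loci where one or both hold have dimension three. So the fiber has dimension four, with just one component of that dimension, and $d\le1$.
\end{proof}

\begin{proposition}\label{p:hexagon}
We have $\Lambda_x\subseteq SS(\IC_u)$.
\end{proposition}

\begin{proof}
The space $\fn(E)\cap\fn(F)$ is defined by
\[
e\,\C^8\subseteq E_7,\qquad eE_7\subseteq E_4,\qquad eE_4\subseteq E_1,\qquad eE_1=0.
\]
Let $e$ be a general element of it. We claim that $M(\bi)$ has exactly two points over $(F,e)$. Of the fourteen conditions defining $M(\bi)$, those which are not automatic are
\begin{equation}\label{e:six}
eU_2=0,\quad eV_5\subseteq U_3,\quad eW_5\subseteq V_3,\quad e\,\C^8\subseteq W_6,\quad eV_4\subseteq U_2,\quad eW_6\subseteq V_4.
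\end{equation}
Let $\varphi:E_7/E_4\to E_4/E_1$ be the isomorphism induced by $e$. In the plane $\PP(E_4/E_1)$, consider the points and lines
\begin{gather*}
a_1=E_2/E_1,\qquad a_2=F_2/E_1,\qquad a_3=\langle\varphi(e\epsilon_8)\rangle,\\
L_1=\varphi(E_6/E_4),\qquad L_2=\ker(e:E_4/E_1\to E_1),\qquad L_3=\varphi(F_6/E_4).
\end{gather*}
Since $e$ is general, these form a general configuration of three points and three lines. Set
\[
q_1=\varphi(V_5/E_4),\qquad q_2=U_2/E_1,\qquad q_3=\varphi(W_5/E_4).
\]
The conditions in \eqref{e:config} and \eqref{e:six} not involving $V_4$ say that $q_j\in L_j$ for each $j$, and that the lines $U_3/E_1$, $V_3/E_1$ and $\varphi(W_6/E_4)$ contain, respectively,
\[
\{a_1,q_1,q_2\},\qquad\{a_2,q_2,q_3\},\qquad\{a_3,q_3,q_1\}.
\]
We cannot have both $U_3=V_3$ and $V_5=W_5$, since $L_1\cap L_3$ is not on the line $a_1a_2$. Hence $V_4=E_4$, and the conditions involving $V_4$ then hold automatically.

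The solutions thus correspond to the fixed points of the composition $L_1\to L_2\to L_3\to L_1$ of the projections from $a_1$, $a_2$ and $a_3$. Having exactly two fixed points is an open condition on configurations in which no $a_i$ lies on any $L_j$. It holds when the $L_j$ are distinct parallel lines in an affine plane and the $a_i$ are general, because the composition is then an affine map whose linear part is not the identity. This proves the claim.

Since $e$ is general, $(F,e)$ lies in no $\Lambda_y$ with $y\ne x$. Choose a holomorphic function $g$ near $F$, with $g(F)=0$ and $dg_F=e$, such that the graph of $dg$ meets $\bigcup_y\Lambda_y$ only at $(F,e)$, and transversally. For a perverse sheaf constructible along the Schubert cells, the coefficient of $\Lambda_x$ in the characteristic cycle is the total dimension of the stalk at $F$ of its vanishing cycles for $g$ (see \cite[Section 3]{VW}).

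The image of $M(\bi)$ lies in $\bigcup_y\Lambda_y$. By Proposition \ref{p:criterion}(1) and the claim, $g\circ\pi$ therefore has exactly two critical points. Vanishing cycles commute with proper direct image, so the coefficient of $\Lambda_x$ in $\CC(R\pi_*\Q[14])$ is the sum of their Milnor numbers, which is at least two. By Lemma \ref{l:decomp}, its coefficient in $\CC(\IC_u)$ is at least one.
\end{proof}

\subsection{The other three patterns}
The next lemma is a case of the well-known invariance of characteristic cycles under Knuth moves. We include a proof.

\begin{lemma}\label{l:knuth}
Let $|i-j|=1$, and let $z,w\in S_n$. Suppose that $ys_j<y<ys_i<ys_is_j$ for both $y=z$ and $y=w$. If $\Lambda_z\subseteq SS(\IC_w)$, then $\Lambda_{zs_i}\subseteq SS(\IC_{ws_i})$.
\end{lemma}

\begin{proof}
Let $S=SS(\IC_{ws_i})$. Up to shift, $\IC_{ws_i}$ is a pullback under $p_i$. Hence if $(F,e)\in S$, then $e\in\fn_i(F)$, and $(F',e)\in S$ for every $F'$ on the $i$-line through $F$.

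By \eqref{e:KL}, $\IC_w$ is a summand of $p_j^*Rp_{j*}\IC_{ws_i}[1]$. So by \cite[Propositions 5.4.4 and 5.4.5]{KSc}, if $(F,e)\in SS(\IC_w)$, then $(F'',e)\in S$ for some $F''$ on the $j$-line through $F$.

Let $(F',e)$ be a general point of $\Lambda^\circ_{zs_i}$. By \eqref{e:descent}, $e\in\fn_i(F')$ and $e\notin\fn_j(F')$. The $i$-line through $F'$ contains a flag $F\in C_z$, and $(F,e)\in\Lambda_z^\circ$. Choose $F''$ as above. Then $e$ lies in both $\fn_i(F)$ and $\fn_i(F'')$.

Let $l=\min\{i,j\}$. The three-dimensional space $F_{l+2}/F_{l-1}$ is the same for all three flags, and $e$ is nonzero on it because $e\notin\fn_j(F')$. The condition $e\in\fn_i(F)$ forces $F_j/F_{l-1}$ to be the image of $e$ on this space if $j=l$, and its kernel if $j=l+1$. The same applies to $F''$, so $F''=F$. Thus $(F,e)\in S$, and therefore $(F',e)\in S$.
\end{proof}

\begin{corollary}\label{c:four}
Each of the permutations \eqref{e:patterns} has reducible characteristic cycle.
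\end{corollary}

\begin{proof}
These permutations are $u$, $us_4$, $s_4u$ and $s_4us_4$. For $i=4$ and $j=3$, the hypothesis on $y$ in Lemma \ref{l:knuth} is $y(4)<y(3)<y(5)$. It holds for $x$ and $u$. By Proposition \ref{p:hexagon}, we obtain $\Lambda_{xs_4}\subseteq SS(\IC_{us_4})$.

Since $x$ and $u$ are involutions, \eqref{e:inverse} gives $\Lambda_{s_4x}\subseteq SS(\IC_{s_4u})$. The hypothesis also holds for $s_4x=15327648$ and $s_4u=56718234$. Hence $\Lambda_{s_4xs_4}\subseteq SS(\IC_{s_4us_4})$.
\end{proof}

\subsection{Shapes containing a hexagon}

\begin{lemma}\label{l:window}
Let $D'$ be obtained from $D$ by deleting the first or last row, or the first or last column. If $\CC(\IC_{w_D})$ is irreducible, then so is $\CC(\IC_{w_{D'}})$.
\end{lemma}

\begin{proof}
By \eqref{e:inverse} and the reflection $D\mapsto D^*$, it suffices to treat the first row and the first column. In either case $w_D=yw_{D'}$, where $y$ is the product along the deleted cells. The element $y$ has a single descent $i$, which is the largest or the smallest letter of $D$. This letter does not occur in $D'$.

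Let $P$ be the stabilizer of $E_i$, with Weyl group $W_P$. Then $w_{D'}\in W_P$, and $y$ is minimal in $yW_P$. The image of $X_{w_D}$ in $G/P$ has $ByP/P$ as its open cell. The inverse image of this cell in $X_{w_D}$ is
\[
\bigcup_{z\le w_{D'}}C_{yz}\ \cong\ \C^{\ell(y)}\times X_{w_{D'}}.
\]
The lemma follows, since irreducibility of the characteristic cycle passes to open subsets and is unaffected by the affine factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $w=w_D$. If $w$ avoids the patterns \eqref{e:patterns}, then $D$ contains no hexagon, and $\CC(\IC_w)$ is irreducible by Theorem \ref{t:irreducible}.

Otherwise $D$ contains a hexagon. Deleting extreme rows and columns, we can cut $D$ down to its intersection $D''$ with the $4\times4$ square containing that hexagon. After the letters are shifted by a constant, $D''$ is the shape of $u$, $us_4$, $s_4u$ or $s_4us_4$. Such a shift does not change the Schubert variety up to isomorphism. By Corollary \ref{c:four} and Lemma \ref{l:window}, $\CC(\IC_w)$ is reducible.
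\end{proof}

\section{Euler obstructions and Chern--Mather classes}\label{s:mather}

In this section we apply Theorem \ref{t:irreducible} to characteristic classes, by the method of Jones \cite{Jo}. Let $c_*$ be MacPherson's transformation from constructible functions to homology. The Chern--Mather class of $X_w$ is $c_M(X_w)=c_*(\operatorname{Eu}_{X_w})$, where $\operatorname{Eu}_{X_w}$ is the local Euler obstruction. The Chern--Schwartz--MacPherson class of a cell is $c_{SM}(C_x)=c_*(1_{C_x})$.

\begin{corollary}\label{c:mather}
Let $w$ be $321$-hexagon-avoiding, let $\bi$ be a reduced word for $w$, and let $Z=Z(\bi)$. Let $\nu_x$ be the number of subwords of $\bi$ with product $x$, counted by their sets of positions and not required to be reduced. Then:
\begin{enumerate}
\item $\operatorname{Eu}_{X_w}(xE)=P_{x,w}(1)=\nu_x$, where $P_{x,w}$ is the Kazhdan--Lusztig polynomial.
\item $c_M(X_w)=\pi_*(c(TZ)\cap[Z])=\sum_{x\le w}\nu_x\,c_{SM}(C_x)$.
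\item For every $x\le w$, the coefficient of $[X_x]$ in $c_M(X_w)$ is at least $\nu_x$, and so is positive.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{t:irreducible}, both $\operatorname{Eu}_{X_w}$ and $\pi_*1_Z$ equal the stalk Euler characteristic of $\IC_w[-\ell(w)]$, whose value at $xE$ is $P_{x,w}(1)$. The fixed points of the diagonal torus in $\pi^{-1}(xE)$ correspond to the subwords with product $x$. Hence this fiber has Euler characteristic $\nu_x$, which proves (1).

Applying $c_*$, which commutes with proper push-forward, gives (2). By \cite{AMSS}, each $c_{SM}(C_x)$ is a nonnegative combination of Schubert classes, with leading term $[X_x]$. This gives (3).
\end{proof}

The equality $P_{x,w}(1)=\nu_x$ is contained in \cite[Theorem 1]{BW}. What Theorem \ref{t:irreducible} adds is the identification of this number with the Euler obstruction.

\section{Examples}\label{s:examples}

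The first example exhibits a singular fiber of a small Bott--Samelson resolution. The second specializes Theorem \ref{t:main} to permutations with one descent.

\subsection{Example: $w=34512$}\label{ss:34512}
The shape of $w$ is a $2\times3$ rectangle, with word $(2,1,3,2,4,3)$. The fiber $\pi^{-1}(E)$ consists of the pairs $U_2\subset V_3$ such that
\[
E_1\subset U_2\subset E_3,\qquad E_2\subset V_3\subset E_4.
\]
Either $U_2=E_2$ or $V_3=E_3$, so the fiber is a union of two projective lines meeting at a point. By Theorem \ref{t:irreducible}, $\CC(\IC_w)$ is irreducible. The subwords whose product is the identity are the empty word, $(2,2)$ and $(3,3)$. Hence $\operatorname{Eu}_{X_w}(E)=3$, which is the Euler characteristic of the fiber.

\subsection{Example: Grassmannian permutations}
Suppose $w$ has a single descent, at $k$, and let $\kappa=(w(k)-k,\dots,w(1)-1)$ be the corresponding partition. Then $w$ avoids $321$, and its shape is a reflected Young diagram of $\kappa$. This shape contains a hexagon exactly when $\kappa$ contains $(4,4,4,3)$. Thus the Schubert variety $X_w$ in the complete flag variety has irreducible characteristic cycle if and only if $\kappa_3\le3$ or $\kappa_4\le2$. In contrast, its birational image in the Grassmannian has irreducible characteristic cycle for every $\kappa$, by \cite{BFL}.

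\end{document}
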